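\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{The span of Cohen's cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We study the cusp forms $C_{k,r}$ of Cohen and Zagier, which represent the critical values of symmetric square $L$-functions in weight $k$ and level one. They are expected to span all cusp forms, but the known lower bounds for the dimension of their span grow at most logarithmically in $k$. We prove that this dimension is $\gg k^{5/6-\varepsilon}$ in every large weight. We also prove that it has the expected order of magnitude $k$ outside a set of weights of arbitrarily small density. The spanning problem itself remains open. \end{abstract}

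\maketitle

\section{Introduction}

Let $S_k$ be the space of cusp forms of even weight $k$ for $SL_2(\mathbb{Z})$, and write $a_f(n)$ for the Fourier coefficients of $f \in S_k$. Recall that the \textbf{symmetric square $L$-function} of a normalized Hecke eigenform $f$ is $$D_f(s) = \zeta(2s-2k+2) \sum_{n=1}^{\infty} a_f(n^2) n^{-s}.$$ Its critical points to the right of the center are $s = k-1+r$, where $r$ is odd and $1 \le r \le k-1$. For $3 \le r \le k-3$, Cohen \cite{C} used values of quadratic Dirichlet $L$-functions to write down a cusp form $C_{k,r}$ with rational coefficients, and Zagier \cite{Z} showed that its scalar product with $f$ is a fixed multiple of $D_f(k-1+r)$. This gives about $k/2$ explicit elements of a space of dimension about $k/12$, and one expects them to span it. We set $$\rho_k = \mathrm{dim} \, \mathrm{Span} \Big( C_{k,3}, C_{k,5}, \ldots, C_{k,k-3} \Big) = \mathrm{rank} \Big( D_f(k-1+r) \Big)_{f,r}.$$

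For the standard $L$-function the corresponding problem has a classical solution. By the Eichler--Shimura isomorphism the critical values determine a cusp form, and this leads to spanning sets made of Rankin--Cohen brackets of Eisenstein series (\cite{KZ}; see \cite{NSSXY} and \cite{N} for recent work in this direction). No comparable theorem is available for the symmetric square. \\

In \cite{NX}, Ni and Xue prove that any fixed number of the functionals $f \mapsto D_f(k-1+r)$ are linearly independent once $k$ is large enough. Under an additional assumption they allow that number to be as large as $\frac{1}{4} \log k$. This appears to be the strongest earlier result on $\rho_k$. \\

In this note we prove three statements, which are collected in proposition \ref{main}. \\ (i) For all large $k$ we have $\rho_k \gg_{\varepsilon} k^{5/6 - \varepsilon}$. \\ (ii) For any $R \ge 1$, only $O(R)$ of the weights $k \in [K,2K]$ have $\rho_k < R$. In particular, $\rho_k \ge \delta k$ outside a set of weights of upper density $O(\delta)$. \\ (iii) For all large $k$, any set of at most $k^{1/6}$ of the forms $C_{k,r}$ is linearly independent. \\ We do not prove that $\rho_k = \mathrm{dim}\, S_k$. Statement (ii) shows that this prediction has the right order of magnitude. Section 9 explains what the bounds say about linear independence of the critical values over $\mathbb{Q}$. \\

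The proofs begin by writing $C_{k,r}$ as a sum of Poincar\'e series of square index. We invert this by Lagrange interpolation, and find that each Poincar\'e series of index $m^2$ with $m \le k/7$ is exponentially close to the span. It is then enough to show that many of these series are nearly orthogonal in mean square. \\

Orthogonality of the coefficients $a_f(m^2)$ has been studied before, in connection with large sieve inequalities (\cite{DK}, \cite{Y}) and moments (\cite{K}, \cite{KY}) for the symmetric square. A large sieve inequality asks for the operator norm of the Gram matrix, while we only need a Hilbert--Schmidt norm. Several of our tools are borrowed. The rank inequality of section 4 is familiar in combinatorics (see \cite{A}). The Fourier expansion of the diagonal Kloosterman sum in section 5 was used by Iwaniec \cite{I} for the prime geodesic theorem. Lemma \ref{sieve} is close in spirit to the large sieve inequalities of \cite{DI}.

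\tableofcontents

\section{Notation}

$k$ denotes an even integer, which is always assumed to be sufficiently large, and $\nu = k-1$. Round brackets denote the Petersson scalar product $$(f,g) = \int_{SL_2(\mathbb{Z}) \backslash \mathbb{H}} f(\tau) \overline{g(\tau)} y^{k-2} \, \mathrm{d}x \, \mathrm{d}y, \; \; \tau = x+iy,$$ and $\|f\|$ is the associated norm. The span of $C_{k,3},\ldots,C_{k,k-3}$ is $V_k \subseteq S_k$, so $\rho_k = \mathrm{dim}\, V_k$. \\

We write $\mathbf{e}(x) = e^{2\pi i x}$ and $q = \mathbf{e}(\tau)$. The number of divisors of $n$ is $d(n)$. The Kloosterman sum is $$S(m,n;c) = \sum_{x \, (c)^*} \mathbf{e}\Big( \frac{mx + n \overline{x}}{c} \Big),$$ where $x$ runs through the units modulo $c$ and $\overline{x}$ is the inverse of $x$. It is real, and it satisfies Weil's bound $$|S(m,n;c)| \le d(c) \, \mathrm{gcd}(m,n,c)^{1/2} c^{1/2}$$ (\cite{IK}, corollary 11.12). $J_{\nu}$ is the Bessel function. The standard estimates we need for Bessel functions and exponential sums are listed in the appendix as (B1)--(B5) and (E1), (E2). \\

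$\varepsilon$ is an arbitrarily small positive number that may change from one line to the next. Implied constants depend at most on $\varepsilon$.

\section{Cohen's forms and Poincar\'e series}

For odd $r \ge 3$ and $N \ge 0$, the \textbf{Cohen number} $H(r,N)$ is $\zeta(1-2r)$ if $N = 0$, and it is $0$ if $N \equiv 1,2 \, (4)$. In the remaining cases we write $-N = D \ell^2$ with a fundamental discriminant $D$, and $$H(r,N) = L(1-r,\chi_D) \sum_{a | \ell} \mu(a) \chi_D(a) a^{r-1} \sigma_{2r-1}(\ell/a).$$ These numbers are rational.

\begin{defn} Let $r$ be odd with $3 \le r \le k-3$. \textbf{Cohen's form} is the series $$C_{k,r}(\tau) = \sum_{n=0}^{\infty} \Big( \sum_{t^2 \le 4n} p_{k,r}(t,n) H(r,4n-t^2) \Big) q^n,$$ where $p_{k,r}(t,n)$ is the coefficient of $x^{k-r-1}$ in $(1 - tx + nx^2)^{-r}$.
\end{defn}

\begin{prop} \label{CZ} $C_{k,r}$ lies in $S_k$, and there is a nonzero rational number $\kappa_{k,r}$ such that $$(C_{k,r},f) = \kappa_{k,r} \pi^{1-k-2r} D_f(k-1+r)$$ for every normalized eigenform $f \in S_k$.
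\end{prop}
\begin{proof} See theorem 6.2 of \cite{C} and theorem 2 of \cite{Z}.
\end{proof}

\begin{defn} The \textbf{normalized Poincar\'e series} $P_m \in S_k$ is the cusp form that satisfies $$(f,P_m) = \Big( \frac{\Gamma(k-1)}{(4\pi m)^{k-1}} \Big)^{1/2} a_f(m)$$ for all $f \in S_k$. We write $$E_k(m,n) = (P_{m^2}, P_{n^2}) - \delta_{m,n}.$$
\end{defn}

By Petersson's formula (\cite{IK}, proposition 14.5), \begin{equation} \label{pet} E_k(m,n) = 2\pi i^{-k} \sum_{c=1}^{\infty} \frac{S(m^2,n^2;c)}{c} J_{\nu}\Big( \frac{4\pi mn}{c} \Big). \end{equation}

\begin{lem} \label{easy} (i) The terms of \eqref{pet} with $4\pi mn/c \le k/3$ have total absolute value $O(mn \, 2^{-k})$. \\ (ii) We have $\|P_m\| \ll d(m)$. In particular, $E_k(m,n) \ll (mn)^{\varepsilon}$.
\end{lem}
\begin{proof} (i) These are the terms with $c \ge c_0 = 12 \pi mn/k$. By (B1) and the trivial bound for the Kloosterman sum, each of them is $O((c_0/2c)^{\nu})$. Their sum is therefore $O((1+c_0) 2^{-k})$. \\ (ii) Expand $P_m$ in an orthogonal basis of eigenforms. Deligne's bound $|a_f(m)| \le d(m) m^{(k-1)/2} |a_f(1)|$ (\cite{D}) gives $\|P_m\| \le d(m) \|P_1\|$, and $\|P_1\|^2 = 1 + O(2^{-k})$ by (i).
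\end{proof}

\begin{prop} \label{squares} $C_{k,r}$ is a nonzero multiple of $$\sum_{n=1}^{\infty} n^{-r} P_{n^2}.$$
\end{prop}
\begin{proof} The series converges absolutely by lemma \ref{easy}. Its scalar product with a normalized eigenform $f$ is $$\Big( \frac{\Gamma(k-1)}{(4\pi)^{k-1}} \Big)^{1/2} \sum_{n=1}^{\infty} \frac{a_f(n^2)}{n^{k-1+r}} = \Big( \frac{\Gamma(k-1)}{(4\pi)^{k-1}} \Big)^{1/2} \frac{D_f(k-1+r)}{\zeta(2r)}.$$ The eigenforms are a basis of $S_k$, so the claim follows from proposition \ref{CZ}.
\end{proof}

\section{Isolating a single Poincar\'e series}

\begin{lem} \label{isolate} If $m \le k/7$, then the distance from $P_{m^2}$ to $V_k$ is $O((4/5)^k)$.
\end{lem}
\begin{proof} Let $n_0 = (k-4)/2$ and define $$\varphi(n) = \frac{m^3}{n^3} \prod_{\substack{1 \le j \le n_0 \\ j \ne m}} \frac{1 - j^2/n^2}{1 - j^2/m^2}.$$ This is a linear combination of $n^{-3}, n^{-5}, \ldots, n^{-(k-3)}$, so $\sum_n \varphi(n) P_{n^2}$ lies in $V_k$ by proposition \ref{squares}. For $n \le n_0$ we have $\varphi(n) = \delta_{m,n}$. For $n > n_0$, every numerator in the product lies between $0$ and $1$, while $$\prod_{j \ne m} \Big| 1 - \frac{j^2}{m^2} \Big| = \frac{(n_0 - m)! \, (n_0 + m)!}{2 m^{2n_0}} \ge \frac{(n_0!)^2}{2m^{2n_0}} \ge \frac{1}{2} \Big( \frac{n_0}{em} \Big)^{2n_0}.$$ Since $2e/7 < 0.78$, we have $em/n_0 \le 0.78$ for large $k$. Therefore \[ \Big\| P_{m^2} - \sum_{n=1}^{\infty} \varphi(n) P_{n^2} \Big\| \ll 0.78^k \, m^3 \sum_{n > n_0} \frac{d(n^2)}{n^3} \ll (4/5)^k. \qedhere \]
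\end{proof}

\begin{prop} \label{rank} Let $\mathcal{M}$ be any set of positive integers not exceeding $k/7$. Then $$\rho_k \ge \# \mathcal{M} - 1 - 2 \sum_{m,n \in \mathcal{M}} |E_k(m,n)|^2.$$
\end{prop}
\begin{proof} Write $P_{m^2} = v_m + w_m$ with $v_m \in V_k$ and $w_m \perp V_k$, and let $G$ be the Gram matrix of the vectors $v_m$, $m \in \mathcal{M}$. By lemma \ref{isolate}, the entries of $G - I$ are $$E_k(m,n) - (w_m,w_n) = E_k(m,n) + O\Big( (4/5)^{2k} \Big).$$ The rank of $G$ is at most $\rho_k$, so the Hermitian matrix $G - I$ has the eigenvalue $-1$ with multiplicity at least $\# \mathcal{M} - \rho_k$. It follows that \[ \# \mathcal{M} - \rho_k \le \mathrm{tr}\Big( (G-I)^2 \Big) \le 2 \sum_{m,n \in \mathcal{M}} |E_k(m,n)|^2 + 1. \qedhere \]
\end{proof}

\section{The mean square in a single weight}

In this section $\mathcal{M}$ is the set of primes in $(M/2,M]$, where $k^{3/4} \le M \le k^{5/6}$. The reason for using primes is that $E_k(p_1,p_2)$ is then essentially a function of the single variable $N = p_1 p_2$. We set $$X = M^2, \; \; Y = 4\pi X/\nu, \; \; \eta = k^{-1/2},$$ so that $k^{1/2} \ll Y \ll k^{2/3}$ and $Y < M/4$. For real $N \in (X/4,X]$ and $c \ge 1$, define $$u_c(N) = 1 - \Big( \frac{\nu c}{4\pi N} \Big)^2.$$ This increases with $N$ and decreases with $c$, and it can only be positive if $c < Y$. Where it is positive we put $\phi_c(N) = \omega_{\nu}(4\pi N/c)$, with $\omega_{\nu}$ as in (B4). Differentiating gives \begin{equation} \label{deriv} \phi_c'(N) = \frac{4\pi}{c} \sqrt{u_c(N)}, \; \; \; \phi_c''(N) = \frac{\nu^2 c}{4\pi N^3 \sqrt{u_c(N)}}. \end{equation} Finally, for integers $N \in (X/4,X]$, let $$B(N) = \sum_{c: \, u_c(N) \ge \eta} \frac{S(N,N;c)}{c^{1/2} \, u_c(N)^{1/4}} \cos \phi_c(N).$$

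\begin{lem} \label{reduce} For $p_1,p_2 \in \mathcal{M}$ and $N = p_1 p_2$, $$E_k(p_1,p_2) = i^{-k} \sqrt{2/N} \, B(N) + O(k^{-1/2 + \varepsilon}).$$
\end{lem}
\begin{proof} The terms of \eqref{pet} with $c > M/2$ are exponentially small by lemma \ref{easy}. The remaining moduli are coprime to $N$. For these, the substitution $x \mapsto x p_2 \overline{p_1}$ and Weil's bound give $$S(p_1^2,p_2^2;c) = S(N,N;c) \ll c^{1/2+\varepsilon}.$$ Let $c_N = 4\pi N/\nu$, so that $c_N \asymp Y$ and $u_c(N) = 1 - (c/c_N)^2$. We distinguish three ranges. \\

If $u_c(N) \le -\eta$, then the argument of the Bessel function is $\nu z$ with $1 - z^2 \ge \eta/2$. By (B2), these terms contribute $O(M \exp(-k^{1/4}/10))$. \\

If $|u_c(N)| < \eta$, then $c = c_N(1 + O(\eta))$. There are $O(\eta Y)$ such moduli, and by (B3) they contribute $$\ll \eta Y \cdot Y^{-1/2 + \varepsilon} k^{-1/3} \ll k^{-1/2 + \varepsilon}.$$

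If $u_c(N) \ge \eta$, then (B4) applies, and its main terms add up to $i^{-k} \sqrt{2/N} B(N)$. In this range $u_c(N) \ge \max(\eta, 1 - c/c_N)$, so the error terms contribute \[ \ll k^{-3/2 + \varepsilon} \sum_{c: \, u_c(N) \ge \eta} c^{-1/2} u_c(N)^{-7/4} \ll k^{-3/2+\varepsilon} Y^{1/2} \eta^{-3/4} \ll k^{-19/24 + \varepsilon}. \qedhere \]
\end{proof}

We will bound the mean square of $B(N)$ over all integers $N$. The following lemma deals with two distinct moduli.

\begin{lem} \label{pair} Let $c' < c \le Y$, and suppose that $c = b^2 j$ and $c' = b^2 j'$ with $j$ and $j'$ squarefree. Define $$T(c,c') = \sum_{\substack{X/4 < N \le X \\ u_c(N) \ge \eta}} \frac{S(N,N;c) S(N,N;c')}{(cc')^{1/2} \, u_c(N)^{1/4} u_{c'}(N)^{1/4}} \cos \phi_c(N) \cos \phi_{c'}(N).$$ Then $$T(c,c') \ll k^{\varepsilon} \Big( \frac{j}{j-j'} \Big)^{3/4} \Big[ \frac{b X^{3/2}}{k} \cdot \frac{\mathrm{gcd}(j,j')}{j \sqrt{j'}} + b^2 Y k^{1/2} \Big].$$
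\end{lem}
\begin{proof} We first expand the Kloosterman sums in additive characters of $N$. By definition, $$S(N,N;c) = \sum_{a \, (c)} \varrho_c(a) \mathbf{e}(aN/c), \; \; \; \varrho_c(a) = \#\{x \, (c): \; x^2 - ax + 1 \equiv 0 \, (c)\}.$$ Any two roots $x,y$ modulo a prime power $p^t$ satisfy $(x-y)(x+y-a) \equiv 0$, so $x$ is congruent to $y$ or to $a-y$ modulo $p^{\lceil t/2 \rceil}$. Hence there are at most $2p^{\lfloor t/2 \rfloor}$ roots, and $\varrho_c(a) \ll k^{\varepsilon} b$. The same bound holds for $c'$. Let $g = \mathrm{gcd}(c,c')$ and $L = cc'/g$. Every fraction $h/L$ modulo $1$ can be written as $a/c + a'/c'$ in exactly $g$ ways, so \begin{equation} \label{fourier} S(N,N;c) S(N,N;c') = \sum_{h \, (L)} w(h) \mathbf{e}(hN/L) \; \; \mathrm{with} \; \; w(h) \ll k^{\varepsilon} b^2 g. \end{equation}

Now split the range of $N$ into $O(\log k)$ intervals on which $U \le u_c(N) < 2U$, where $\eta \le U \le 1$, and fix one of these intervals. Put $\Delta = c - c'$. Since $u_{c'} \ge 1 - (c'/c)^2 \ge \Delta/c$, the factor $(u_c u_{c'})^{-1/4}$ is at most $U^{-1/4} (c/\Delta)^{1/4}$. It is monotonic in $N$, so partial summation removes it at this cost. \\

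The product of cosines is a linear combination of the functions $e^{\pm i \psi}$ with $\psi = \phi_c \pm \phi_{c'}$, and by complex conjugation it is enough to treat $e^{i\psi}$. From \eqref{deriv} and $u_{c'} \ge u_c$ we get $0 < \phi_{c'}'' \le (c'/c) \phi_c''$. Therefore $$\frac{\Delta}{c} \phi_c'' \le \psi'' \le 2 \phi_c''.$$ The lower bound shows that $$\psi'' \gg \lambda := \frac{k^2 \Delta}{X^3 U^{1/2}}.$$ The upper bound, together with $1 - \sqrt{u_c} \le 1 - u_c \ll (c/Y)^2$, shows that the values of $\psi'$ lie in an interval of length $O(\theta)$, where $\theta = c/Y^2$. Both $\lambda$ and $\theta$ are at most $1$. \\

Consider the sum of $e^{i\psi(N)} \mathbf{e}(hN/L)$ over any subinterval. There are $O(1 + L\theta)$ classes $h$ for which $\psi'/2\pi + h/L$ comes within $1/L$ of an integer, and for these the sum is $O(\lambda^{-1/2})$ by (E2). For the other classes we use (E1), and the resulting bounds add up to $O(L \log k)$. Combining this with \eqref{fourier}, we find \begin{align*} T(c,c') &\ll k^{\varepsilon} \frac{b^2 g}{(cc')^{1/2}} \Big( \frac{c}{\Delta} \Big)^{1/4} \max_U \, U^{-1/4} \Big[ (1 + L\theta) \lambda^{-1/2} + L \Big] \\ &\ll k^{\varepsilon} \frac{b^2 g}{(cc')^{1/2}} \Big( \frac{c}{\Delta} \Big)^{3/4} \Big[ \frac{X^{3/2}}{k c^{1/2}} + L \cdot \frac{c^{1/2} X^{3/2}}{k Y^2} + L k^{1/8} \Big]. \end{align*} The first term in the bracket gives the first term of the claim, because $g = b^2 \mathrm{gcd}(j,j')$. Since $c \le Y \asymp X/k$, the other two terms are $O(L k^{1/2})$. They give the second term of the claim, because $gL/(cc')^{1/2} = (cc')^{1/2} \le Y$.
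\end{proof}

\begin{prop} \label{single} Let $k^{3/4} \le M \le k^{5/6}$, and let $\mathcal{M}$ be the set of primes in $(M/2,M]$. Then $$\sum_{p_1,p_2 \in \mathcal{M}} |E_k(p_1,p_2)|^2 \ll M^4 k^{-5/2 + \varepsilon}.$$
\end{prop}
\begin{proof} Write $B = \sum_{b \le \sqrt{Y}} B_b$, where $B_b$ consists of the terms with $c = b^2 j$ and $j$ squarefree. We claim that \begin{equation} \label{Bb} \sum_{X/4 < N \le X} B_b(N)^2 \ll b^{-2} X^3 k^{-5/2 + \varepsilon}. \end{equation} We expand the square and first consider the terms with $c = c'$. Let $N_c = \nu c/4\pi$. In the range of summation, $u_c(N)^{-1/2}$ is bounded by both $\eta^{-1/2}$ and $(X/(N - N_c))^{1/2}$. Weil's bound therefore gives $$\sum_N \frac{S(N,N;c)^2}{c \, u_c(N)^{1/2}} \ll k^{\varepsilon} \sum_{a | c} a \sum_{N \equiv 0 \, (a)} u_c(N)^{-1/2} \ll k^{\varepsilon} \sum_{a | c} a \Big( \frac{X}{a} + k^{1/4} \Big) \ll k^{\varepsilon} X.$$ There are at most $Y/b^2$ moduli, so these terms contribute $O(b^{-2} X^2 k^{-1+\varepsilon})$. This is acceptable because $X \ge k^{3/2}$. \\

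The terms with $c \ne c'$ are bounded by lemma \ref{pair}, which we sum over $j' < j \le Y/b^2$. The second term of that lemma contributes $$\ll k^{\varepsilon} b^2 Y k^{1/2} (Y/b^2)^2 \ll b^{-2} X^3 k^{-5/2 + \varepsilon}.$$ For the first term, we use $$\sum_{j' < j} \frac{\mathrm{gcd}(j,j')}{(j')^{1/2} (j-j')^{3/4}} \le \sum_{a | j} a^{-1/4} \sum_{1 \le t < j/a} t^{-1/2} (j/a - t)^{-3/4} \ll d(j) j^{-1/4}.$$ Its contribution is then $$\ll k^{\varepsilon} \frac{b X^{3/2}}{k} \sum_{j \le Y/b^2} j^{-1/2} \ll X^2 k^{-3/2 + \varepsilon},$$ which is acceptable because $b^2 \le Y \ll X/k$. This proves \eqref{Bb}. \\

The triangle inequality in $\ell^2$ now gives $\sum_N B(N)^2 \ll X^3 k^{-5/2+\varepsilon}$. Every $N$ is the product of at most two ordered pairs of primes, so by lemma \ref{reduce}, \[ \sum_{p_1,p_2 \in \mathcal{M}} |E_k(p_1,p_2)|^2 \ll X^2 k^{-5/2 + \varepsilon} + X k^{-1+\varepsilon} \ll M^4 k^{-5/2 + \varepsilon}. \qedhere \]
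\end{proof}

\section{Averaging over the weight}

To obtain a positive proportion of $S_k$ we cannot afford to lose even a logarithm, so in this section we use all integers $m \le M$ rather than the primes. Sums over $k$ run through the even integers in $[K,2K]$.

\begin{lem} \label{sieve} Let $0 < X \le K^2/16$ and $x_c = X/c$. For any complex numbers $a_c$, $$\sum_k \Big| \sum_{c: \, x_c \ge K/4} a_c J_{k-1}(x_c) \Big|^2 \ll K \sum_{c: \, x_c \ge K/4} \frac{|a_c|^2}{x_c}.$$
\end{lem}
\begin{proof} The ranges $x_c \le 4K$ and $x_c > 4K$ can be treated separately. \\

In the first range, by duality, we need to show that $\sum_c |F(x_c)|^2 \ll \sum_k |\beta_k|^2$ for every function $F = \sum_k \beta_k J_{k-1}$. Consecutive points are at distance $x_c x_{c+1}/X \ge 1$, so Sobolev's inequality gives $$\sum_c |F(x_c)|^2 \ll \int_0^{5K} \Big( |F(x)|^2 + |F'(x)|^2 \Big) \, \mathrm{d}x \le 5K \int_0^{\infty} \Big( |F(x)|^2 + |F'(x)|^2 \Big) \frac{\mathrm{d}x}{x}.$$ We have $2F' = \sum_k \beta_k J_{k-2} - \sum_k \beta_k J_k$. Applying (B5) to $F$ and to each of these two sums gives the required bound. \\

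In the second range we have $c \le K$ and $x_c > 2\nu$, and we use (B4). The error term there is $O(x_c^{-3/2})$, and by the Cauchy--Schwarz inequality its contribution is $$\ll K \sum_c \frac{|a_c|^2}{x_c} \sum_c \frac{1}{x_c^2} \ll \sum_c \frac{|a_c|^2}{x_c}.$$ For the main term, write the cosine as a sum of two exponentials; by conjugation it is enough to treat one of them. Fix a smooth function $W \ge 0$ that is supported in $[1/2,3]$ and is at least $1$ on $[2/3,2]$. After inserting $W(\nu/K)$ and expanding the square, we have to bound $$\sum_{c,c'} \frac{a_c \overline{a_{c'}}}{(x_c x_{c'})^{1/2}} I(c,c'), \; \; \; I(c,c') = \sum_{\nu \, \mathrm{odd}} A(\nu) e^{i \psi(\nu)},$$ where $$A(\nu) = W(\nu/K) (1 - \nu^2/x_c^2)^{-1/4} (1 - \nu^2/x_{c'}^2)^{-1/4}, \; \; \; \psi(\nu) = \omega_{\nu}(x_c) - \omega_{\nu}(x_{c'}).$$ On the support of $A$, both $\nu/x_c$ and $\nu/x_{c'}$ are at most $3/4$. In particular $A^{(t)} \ll K^{-t}$ for $t \le 2$, and $I(c,c) \ll K$. \\

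Suppose that $c \ne c'$ and let $\lambda = K|c-c'|/X$. Then $$\psi'(\nu) = \arcsin(\nu c/X) - \arcsin(\nu c'/X) = \int_{c'}^c \frac{\nu}{X} \Big( 1 - \frac{\nu^2 y^2}{X^2} \Big)^{-1/2} \mathrm{d}y.$$ It follows that $|\psi'| < 1$, that $|\psi'| \asymp \lambda$, and that $\psi^{(t)} \ll \lambda K^{1-t}$ for $t = 2,3$. By Poisson summation, $$I(c,c') = \frac{1}{2} \sum_{\ell \in \mathbb{Z}} (-1)^{\ell} \int A(\nu) e^{i \psi(\nu) - \pi i \ell \nu} \, \mathrm{d}\nu.$$ Integrating by parts twice bounds the integral by $O(K (K\lambda)^{-2})$ if $\ell = 0$ and by $O(K (K \ell)^{-2})$ otherwise. Both $K\lambda$ and $K$ are at least $|c-c'|$, so $I(c,c') \ll K |c-c'|^{-2}$. The rows and columns of the matrix $|I(c,c')|$ therefore have sums $O(K)$, which proves the lemma.
\end{proof}

\begin{lem} \label{kloo} Define $$h(c) = c^{-3} \sum_{m,n \, (c)} S(m^2,n^2;c)^2.$$ Then $\sum_{c \le y} h(c) \ll y$ for all $y > 0$.
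\end{lem}
\begin{proof} For coprime $c_1,c_2$ we have $S(a,b;c_1c_2) = S(a,b \overline{c_2}^2;c_1) S(a,b\overline{c_1}^2;c_2)$, so $h$ is multiplicative. In terms of the Gauss sums $G(t) = \sum_{m \, (c)} \mathbf{e}(tm^2/c)$, $$c^3 h(c) = \sum_{x,y \, (c)^*} G(x-y) G(\overline{x} - \overline{y}).$$ We have $|G(t)|^2 \le 2c \, \mathrm{gcd}(t,c)$, and $\overline{x} - \overline{y} = -(x-y) \overline{x} \, \overline{y}$ has the same common factor with $c$ as $x-y$. This gives $h(c) \le 2d(c)$ for all $c$. \\

If $c = p$ is an odd prime, then the terms with $x = y$ equal $p^2$ and the others equal $(\frac{xy}{p}) p$. Hence $p^3 h(p) = p(p-1)^2$. Also $h(2) = 1/2$, so $h(p) \le 1$ for every prime. Sorting the moduli by their squarefull part $s$, we get \[ \sum_{c \le y} h(c) \le y \sum_{s \, \mathrm{squarefull}} \frac{2d(s)}{s} \ll y. \qedhere \]
\end{proof}

\begin{prop} \label{average} For $1 \le M \le K/100$, $$\sum_k \sum_{m,n \le M} |E_k(m,n)|^2 \ll M^2.$$
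\end{prop}
\begin{proof} Apply lemma \ref{sieve} with $X = 4\pi mn$ and $a_c = S(m^2,n^2;c)/c$. The moduli with $x_c < K/4$ are covered by lemma \ref{easy}, and we obtain $$\sum_k |E_k(m,n)|^2 \ll 1 + \frac{K}{mn} \sum_{c \le 16 \pi mn/K} \frac{S(m^2,n^2;c)^2}{c}.$$ Split the pairs $(m,n)$ into dyadic boxes $M_1 < m \le 2M_1$, $M_2 < n \le 2M_2$. Every modulus that occurs satisfies $c \le \min(m,n)$, so a box is covered by $O(M_1 M_2/c^2)$ complete systems of residues modulo $c$. By lemma \ref{kloo}, the box contributes $$\ll M_1 M_2 + K \sum_{c \le 64 \pi M_1 M_2/K} h(c) \ll M_1 M_2.$$ The sum of this over all boxes is $O(M^2)$.
\end{proof}

\section{Arbitrary sets of critical points}

Section 4 used all of the critical points at once. When only some of them are available, we replace that argument by an extrapolation inequality for polynomials with few terms.

\begin{lem} \label{few} Let $2 \le R \le k$ and $N_0 = \lceil \log k \rceil R^2$. If $Q$ is a polynomial of any degree with at most $R$ nonzero coefficients, then $$\sup_{n \ge 1} |Q(n^{-2})| \ll R \max_{n \le N_0} |Q(n^{-2})|,$$ where $n$ runs through the positive integers.
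\end{lem}
\begin{proof} Let $a = \lceil \log k \rceil$. For $1 \le j \le R$, put $n_j = \lfloor N_0/j \rfloor$, $x_j = n_j^{-2}$ and $y_j = N_0/n_j$. Then $j \le y_j \le j + 2/a$, so the points $x_j$ are distinct. \\

Fix $R$ exponents that include all those occurring in $Q$. The generalized Vandermonde determinant for these exponents is the ordinary Vandermonde determinant times a Schur polynomial $s$. Cramer's rule therefore gives $$Q(x) = \sum_{j=1}^R Q(x_j) \frac{s(x_1,\ldots,x_{j-1},x,x_{j+1},\ldots,x_R)}{s(x_1,\ldots,x_R)} \prod_{i \ne j} \frac{x - x_i}{x_j - x_i}.$$ Take $x = n^{-2}$ with $n > N_0$, so that $0 < x < x_j$ for all $j$. Schur polynomials have nonnegative coefficients, so the quotient of values of $s$ lies in $[0,1]$. The absolute value of the last product is at most $$\prod_{i \ne j} \frac{y_i^2}{|y_i^2 - y_j^2|} \le \prod_{i \ne j} \frac{i^2}{|i^2 - j^2|} \cdot \prod_{i \ne j} \Big( 1 + \frac{2}{ai} \Big)^2 \Big( 1 - \frac{2}{a|i-j|} \Big)^{-1}.$$ The first product on the right equals $2 (R!)^2 / ((R-j)! (R+j)!)$, which is at most $2$. The second is $\exp(O(a^{-1} \log R)) = O(1)$.
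\end{proof}

\begin{prop} \label{subsets} Any set of at most $k^{1/6}$ of the forms $C_{k,r}$ is linearly independent.
\end{prop}
\begin{proof} Let $R = \lfloor k^{1/6} \rfloor$ and define $N_0$ as in lemma \ref{few}. By proposition \ref{squares}, a linear relation has the form $$\sum_{m=1}^{\infty} m^{-3} Q(m^{-2}) P_{m^2} = 0$$ for a polynomial $Q$ with at most $R$ nonzero coefficients. Let $\beta = \sup_m |Q(m^{-2})|$, which is finite. Taking the scalar product with $P_{n^2}$ gives $$|Q(n^{-2})| \le \beta n^3 \sum_{m=1}^{\infty} m^{-3} |E_k(m,n)|.$$ Suppose that $n \le N_0$. By lemma \ref{easy}, $E_k(m,n)$ is $O(k 2^{-k})$ when $m \le k/(40 N_0)$, and it is $O((mn)^{\varepsilon})$ in general. Hence $|Q(n^{-2})| \ll \beta N_0^5 k^{-2+\varepsilon}$, and lemma \ref{few} implies $$\beta \ll \beta R N_0^5 k^{-2 + \varepsilon} \ll \beta k^{-1/6 + \varepsilon}.$$ For large $k$ this forces $\beta = 0$, and so $Q = 0$.
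\end{proof}

\section{Lower bounds for $\rho_k$}

We can now put the estimates together.

\begin{prop} \label{main} Let $\rho_k$ be the dimension of the span of $C_{k,3}, C_{k,5}, \ldots, C_{k,k-3}$. \\ (i) For every $\varepsilon > 0$ and all sufficiently large even $k$, we have $\rho_k \ge k^{5/6 - \varepsilon}$. \\ (ii) There is an absolute constant $A$ such that, for all $K \ge 12$ and all integers $R \ge 1$, $$\#\Big\{ k \; \mathrm{even}: \; K \le k \le 2K, \; \rho_k < R \Big\} \le AR.$$ (iii) For all sufficiently large even $k$, any set of at most $k^{1/6}$ of the forms $C_{k,r}$ is linearly independent.
\end{prop}
\begin{proof} (i) Fix $0 < \delta < 1/12$, let $M = k^{5/6 - \delta}$, and let $\mathcal{M}$ be the set of primes in $(M/2,M]$. By proposition \ref{single}, the sum of $|E_k|^2$ over $\mathcal{M} \times \mathcal{M}$ is $O_{\delta}(M k^{-2\delta})$. On the other hand, $\# \mathcal{M} \gg M/\log k$. Proposition \ref{rank} gives $\rho_k \gg M/\log k$ for large $k$, and $\delta$ was arbitrary. \\ (ii) We may assume that $K$ is large and that $M = 4R$ is at most $K/100$, since the claim is trivial otherwise. If $\rho_k < R$, then proposition \ref{rank} with $\mathcal{M} = \{1,\ldots,M\}$ shows that $$\sum_{m,n \le M} |E_k(m,n)|^2 \ge R.$$ By proposition \ref{average}, the sum of the left side over all weights is $O(R^2)$. So this happens for only $O(R)$ weights. \\ (iii) This is proposition \ref{subsets}.
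\end{proof}

\begin{rem} Part (ii) and the trivial bound $\rho_k \le k/12$ give $\sum_{K \le k \le 2K} \rho_k \asymp K^2$. They also show that $\rho_k \ge k/\xi(k)$ for a set of weights of density one, whenever $\xi(k) \rightarrow \infty$. To reach $\rho_k = \mathrm{dim}\, S_k$ by way of lemma \ref{isolate}, it would be enough to prove that every $f \in S_k$ satisfies $|(f,P_{m^2})| \ge 0.9^k \|f\|$ for some $m \le k/7$. This is a statement about the smallest singular value of a matrix, and our mean square estimates do not give it.
\end{rem}

\section{Example - linear independence of critical values}

Expand Cohen's forms in the basis of normalized eigenforms, $C_{k,r} = \sum_f \kappa_{k,r} \ell_r(f) f$. By proposition \ref{CZ}, the coefficients are the normalized critical values $$\ell_r(f) = \frac{D_f(k-1+r)}{\pi^{k-1+2r} (f,f)}.$$ Since $C_{k,r}$ has rational Fourier coefficients, we have $\ell_r(f^{\sigma}) = \ell_r(f)^{\sigma}$ for every automorphism $\sigma$ of $\mathbb{C}$. In particular, $\ell_r(f)$ lies in the coefficient field of $f$, as Zagier observed in \cite{Z}. \\

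Suppose that the eigenforms of weight $k$ form a single Galois orbit, as Maeda's conjecture predicts, and fix one of them. A rational linear relation among the numbers $\ell_r(f)$ then holds for all eigenforms at once, so it is the same thing as a rational linear relation among the forms $C_{k,r}/\kappa_{k,r}$. Therefore $$\mathrm{dim}_{\mathbb{Q}} \, \mathrm{Span}_{\mathbb{Q}} \Big\{ \pi^{-2r} D_f(k-1+r): \; r = 3,5,\ldots,k-3 \Big\} = \rho_k.$$ In every large weight of this kind, proposition \ref{main} shows that at least $k^{5/6-\varepsilon}$ of these numbers are linearly independent over $\mathbb{Q}$, and that every nontrivial rational relation among them involves more than $k^{1/6}$ terms.

\section{Appendix - Bessel functions and exponential sums}

The following facts hold uniformly for integers $\nu \ge 1$ and real $x > 0$. \\

\noindent (B1) $|J_{\nu}(x)| \le (x/2)^{\nu}/\nu! \le (ex/2\nu)^{\nu}$. See section 3.31 of \cite{W}. \\

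\noindent (B2) If $0 < z \le 1$, then $|J_{\nu}(\nu z)| \le \exp(-\nu (1-z^2)^{3/2}/3)$. Indeed, Kapteyn's inequality (section 8.7 of \cite{W}) gives the bound $\exp(\nu (w - \mathrm{artanh}\, w))$ with $w = \sqrt{1-z^2}$, and $w - \mathrm{artanh}\, w \le -w^3/3$. \\

\noindent (B3) $J_{\nu}(x) \ll \nu^{-1/3}$. See \cite{L}. \\

\noindent (B4) Define $\omega_{\nu}(x) = \sqrt{x^2 - \nu^2} - \nu \arccos(\nu/x) - \pi/4$ and $u = 1 - \nu^2/x^2$. If $x \ge \nu + \nu^{1/3}$, then $$J_{\nu}(x) = \sqrt{\frac{2}{\pi x}} \, u^{-1/4} \cos \omega_{\nu}(x) + O\Big( x^{-3/2} u^{-7/4} \Big).$$ This is Debye's approximation. To get the error term in this form, note that in the variable $t = \log x$ Bessel's equation reads $y'' + Fy = 0$ with $F = x^2 - \nu^2$. The Liouville--Green approximation (\cite{O}, chapter 6, theorem 2.2), normalized at $x = \infty$, approximates the two Hankel functions with relative error at most $e^V - 1$, where $$V = \int_t^{\infty} F^{-1/4} |(F^{-1/4})''| \, \mathrm{d}t \ll \int_x^{\infty} \frac{s^3 \, \mathrm{d}s}{(s^2 - \nu^2)^{5/2}} \ll \frac{x^2}{(x^2 - \nu^2)^{3/2}} = x^{-1} u^{-3/2} \ll 1.$$

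\noindent (B5) If $\mu$ and $\nu$ are positive integers of the same parity, then $$\int_0^{\infty} J_{\mu}(x) J_{\nu}(x) \frac{\mathrm{d}x}{x} = \frac{\delta_{\mu,\nu}}{2\nu}.$$ This is a case of the Weber--Schafheitlin integral (section 13.41 of \cite{W}). \\

Finally, let $F$ be a twice continuously differentiable real function on an interval $[a,b]$, and let $\Sigma$ be the sum of $\mathbf{e}(F(n))$ over the integers in that interval. \\

\noindent (E1) If $F'$ is monotonic and stays at distance at least $\delta > 0$ from the integers, then $\Sigma \ll \delta^{-1}$. This is the Kusmin--Landau inequality (\cite{GK}, theorem 2.1). \\

\noindent (E2) If $F'' \ge \lambda > 0$, then $\Sigma \ll (|F'(b) - F'(a)| + 1)(\lambda^{-1/2} + 1)$. This is van der Corput's inequality (\cite{KN}, chapter 1, theorem 2.7).

\begin{thebibliography}{99}

\bibitem{A} N. Alon. Problems and results in extremal combinatorics I. \emph{Discrete Math.} 273 (2003), 31--53.

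\bibitem{C} H. Cohen. Sums involving the values at negative integers of $L$-functions of quadratic characters. \emph{Math. Ann.} 217 (1975), 271--285.

\bibitem{D} P. Deligne. La conjecture de Weil. I. \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec. Kloosterman sums and Fourier coefficients of cusp forms. \emph{Invent. Math.} 70 (1982), 219--288.

\bibitem{DK} W. Duke and E. Kowalski. A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations. \emph{Invent. Math.} 139 (2000), 1--39.

\bibitem{GK} S. W. Graham and G. Kolesnik. \emph{Van der Corput's method of exponential sums}. Cambridge University Press, 1991.

\bibitem{I} H. Iwaniec. Prime geodesic theorem. \emph{J. Reine Angew. Math.} 349 (1984), 136--159.

\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic number theory}. American Mathematical Society, 2004.

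\bibitem{K} R. Khan. Non-vanishing of the symmetric square $L$-function at the central point. \emph{Proc. Lond. Math. Soc.} 100 (2010), 736--762.

\bibitem{KY} R. Khan and M. P. Young. Moments and hybrid subconvexity for symmetric-square $L$-functions. \emph{J. Inst. Math. Jussieu} 22 (2023).

\bibitem{KZ} W. Kohnen and D. Zagier. Modular forms with rational periods. In \emph{Modular forms (Durham, 1983)}, 197--249. Horwood, 1984.

\bibitem{KN} L. Kuipers and H. Niederreiter. \emph{Uniform distribution of sequences}. Wiley, 1974.

\bibitem{L} L. J. Landau. Bessel functions: monotonicity and bounds. \emph{J. London Math. Soc.} 61 (2000), 197--215.

\bibitem{N} T. Ni. Rational spanning sets of level-one cusp forms from Eisenstein series at prime levels. Preprint, arXiv:2608.04241.

\bibitem{NSSXY} T. Ni, A. Song, Y. Su, H. Xue and A. Yin. Explicit generators of the space of modular forms. Preprint, arXiv:2606.02792.

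\bibitem{NX} T. Ni and H. Xue. Linear independence of periods for the symmetric square $L$-functions. 2025.

\bibitem{O} F. W. J. Olver. \emph{Asymptotics and special functions}. Academic Press, 1974.

\bibitem{W} G. N. Watson. \emph{A treatise on the theory of Bessel functions}. Second edition, Cambridge University Press, 1944.

\bibitem{Y} M. P. Young. On the spectral large sieve inequality for symmetric-squares. \emph{Forum Math.} 35 (2023).

\bibitem{Z} D. Zagier. Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields. In \emph{Modular functions of one variable VI}, Lecture Notes in Math. 627, 105--169. Springer, 1977.

\end{thebibliography}

\end{document}
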